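\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\alc}{\ensuremath{\mathcal{ALC}}\xspace}
\newcommand{\alcq}{\ensuremath{\mathcal{ALCQ}}\xspace}
\newcommand{\alcqib}{\ensuremath{\mathcal{ALCQI}b}\xspace}
\newcommand{\shiq}{\ensuremath{\mathcal{SHIQ}}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\exptime}{\textsc{ExpTime}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\Rol}{\mathit{Rol}}
\newcommand{\depth}{\mathit{depth}}
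\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\sss}{\sqsubseteq^*}
\newcommand{\atleast}[3]{({\geq}\,#1\;#2\;#3)}
\newcommand{\atmost}[3]{({\leq}\,#1\;#2\;#3)}

\title{Complexity Results for Description Logics with Counting\\
from a Single Elimination Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Description Logics (DLs) describe a domain in terms of concepts and the roles
that connect their instances. Most expressive DLs can count: a qualifying number
restriction bounds how many neighbours of an element belong to a concept. If the
bound is written in binary, a short concept can demand exponentially many
neighbours. The central result of the thesis of Tobies (2001) is that this local
counting nevertheless leaves the complexity of reasoning unchanged. This paper
gives a simpler proof of that result.

\begin{theorem}[Tobies, 2001]\label{theo:main}
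Let all numbers in the input be coded in binary.
\begin{enumerate}
\item For both \alcqib and \shiq, knowledge base satisfiability, instance
  checking, and concept satisfiability and subsumption w.r.t.\ general TBoxes
  are \exptime-complete. For \shiq, this remains true if the TBox is empty.
\item Satisfiability of \alcqib-concepts is \pspace-complete. The same holds for
  every fragment that contains \alc, such as \alcq.
\end{enumerate}
\end{theorem}

This statement collects Theorems 4.6, 4.29, 4.38, and 4.42 and Corollaries 6.29
and 6.30 of the thesis. Its separate results on global counting, on
$\mathcal{SI}$, and on practical tableau algorithms are not our subject.

\subsection{Earlier Proofs}

\paragraph{Tableaux and automata}
Tobies uses three methods for \alcqib. Concepts are treated by a tableau
algorithm that deletes and rebuilds subtrees, TBoxes by an automaton that reads
binary encodings of tree models, and ABoxes by pre-completion. The later tableau
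procedure of Nguyen (2012) for \shiq uses integer programming and achieves
\exptime for unary coding.

\paragraph{Translations}
Kazakov (2004) translates the two-variable guarded fragment with counting into
the three-variable guarded fragment and then relies on the \exptime bound for
the latter. Pratt-Hartmann (2007) reproves this result by colouring models and
describing them with an exponentially large system of arithmetic constraints.

\paragraph{Type elimination}
The method of Pratt (1979) has been adapted to counting in two ways. Rudolph,
Kr\"otzsch, and Hitzler (2012) remove number restrictions by a chain of
reductions and then eliminate pairs of types. Lu and Tan (2024) give the simplest
direct argument known to us. They put the input into a normal form and eliminate
vertices and edges from a graph of types. Their elimination test is an integer
program, analysed with theorems on small solutions. Their logic has richer
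arithmetic than ours (see also Bednarczyk \& Fiuk, 2022), but no individual
names.

\subsection{The Present Proof}

We eliminate \emph{states}. A state is a type together with one counter for each
number restriction, and it describes an element $x$ for which the members of some
set $Y$ have already been counted. The simplification comes from letting $Y$ be
an arbitrary subset of an arbitrary model. Counting one more neighbour enlarges
$Y$ by one element. Inverse roles are the case in which $Y$ consists of the
predecessor, and ABoxes are the case in which $Y$ consists of the named elements.
One elimination rule therefore covers all three features, and applying it
depth-first gives the \pspace bound. We need no normal form with fresh
predicates, no encoding of trees, no integer programming, and no separate
reduction for ABoxes. The upper bounds use only one outside result, Savitch's
theorem.

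Several ingredients are borrowed. The elimination scheme is Pratt's. Counters
that are lowered one neighbour at a time, starting with the predecessor, come
from Tobies's automaton (his Definition 4.34), and our splits are a pared-down
form of its transitions. Enumerating the possible arrangements of the named
elements is the first step of pre-completion (Hollunder, 1996). The depth-first
search goes back to Ladner (1977). The removal of transitive roles is standard
and is credited in Section~\ref{sec:shiq}.

\subsection{Outline and Structure of this Paper}

\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and recalls the lower bounds for
  \alc.
\item Section~\ref{sec:counting} proves both upper bounds for \alcqib.
\item Section~\ref{sec:shiq} reduces \shiq to \alcqib and derives
  Theorem~\ref{theo:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and Semantics}

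\begin{definition}[\alcqib]
A \emph{role} is a role name $P$ or its inverse $P^{-1}$, where
$(P^{-1})^{-1}=P$. A \emph{role expression} $\omega$ is a Boolean combination of
roles. For a set $r$ of roles, let $r^{-1}=\{R^{-1}\mid R\in r\}$, and write
$r\models\omega$ if $\omega$ is true when exactly the members of $r$ are true. We
call $\omega$ \emph{safe} if $\emptyset\not\models\omega$. \emph{Concepts} are
given by
\[
C ::= A \mid \neg C \mid C_1\sqcap C_2 \mid \atleast{n}{\omega}{C},
\]
where $A$ is a concept name, $n\in\mathbb N$, and $\omega$ is safe. We write
$\depth(C)$ for the nesting depth of number restrictions in $C$.

An \emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$ and assigns
subsets, binary relations, and elements to concept, role, and individual names,
respectively. Inverses and Boolean operators have their set-theoretic meaning,
and $x\in\atleast{n}{\omega}{C}^\I$ iff at least $n$ elements $y\in C^\I$ satisfy
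$(x,y)\in\omega^\I$.
\end{definition}

Tobies calls $\omega$ safe if each disjunct of its disjunctive normal form has a
positive conjunct, which implies our condition. The remaining constructors are
abbreviations that expand in linear size: $\sqcup$, $\top$, and $\bot$ as usual,
$\atmost{n}{\omega}{C}=\neg\atleast{(n+1)}{\omega}{C}$,
$\exists\omega.C=\atleast{1}{\omega}{C}$, and
$\forall\omega.C=\neg\exists\omega.\neg C$. In \alcq, every role expression is a
role name. In \alc, moreover, all number restrictions have the form
$\exists P.C$.

\begin{definition}[Knowledge Base]
A \emph{knowledge base} $\K=(\T,\A)$ consists of a finite set $\T$ of axioms
$C\sqsubseteq D$, the \emph{TBox}, and a finite set $\A$ of assertions $a:C$,
$(a,b):R$, and $a\not\doteq b$, the \emph{ABox}. In a \emph{model} $\I$ of $\K$,
these require $C^\I\subseteq D^\I$, $a^\I\in C^\I$, $(a^\I,b^\I)\in R^\I$, and
$a^\I\neq b^\I$, respectively. Different names may denote the same element. We
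write $\sub(\K)$ for the set of concepts in $\K$ and their sub-concepts.
\end{definition}

\subsection{Inference Problems}

For upper bounds it suffices to decide whether a knowledge base has a model.
Indeed, $C$ is satisfiable w.r.t.\ $\T$ iff $(\T,\{a:C\})$ has a model, $C$ is
subsumed by $D$ w.r.t.\ $\T$ iff $(\T,\{a:C\sqcap\neg D\})$ has none, and $a$ is
an instance of $C$ w.r.t.\ $(\T,\A)$ iff $(\T,\A\cup\{a:\neg C\})$ has none. As
in the thesis, the lower bounds come from classical results that involve no
counting.

\begin{fact}\label{fact:hard}
\begin{enumerate}
\item It is \exptime-hard to decide whether, for a given \alc-concept $C$, some
  interpretation $\I$ has $C^\I=\Delta^\I$ (Schild, 1991; Spaan, 1993).
\item It is \pspace-hard to decide whether a given \alc-concept is satisfiable
  (Ladner, 1977; Schmidt-Schau\ss\ \& Smolka, 1991).
\end{enumerate}
\end{fact}

\section{Qualifying Number Restrictions}\label{sec:counting}

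\subsection{A Counting Pitfall}

If an element already has some neighbours, it is tempting to subtract them from
the numbers in its concepts and to test the resulting concept against the TBox.
Lemma~4.41 of Tobies (2001), stated there without proof, handles ABoxes in this
way. But consider
\[
\T=\{\top\sqsubseteq\exists R.\top\},\qquad
\A=\{(a,a):R,\ \ a:\atmost{1}{R}{\top}\}.
\]
A single point with a loop is a model, whereas subtraction produces
$\atmost{0}{R}{\top}$, which contradicts $\T$. So that lemma fails as stated. We
will leave the concepts of an element untouched and do the subtraction in
counters kept beside them.

\subsection{An Elimination Algorithm for \alcqib}

Fix an \alcqib-knowledge base $\K=(\T,\A)$ of length $m$. By adding $a:\top$, we
may assume that $\A\neq\emptyset$. Only names that occur in $\K$ will be
interpreted. Let $\Rol$ consist of the role names in $\K$ and their inverses.
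List the number restrictions in $\sub(\K)$ as
\[
\alpha_i=\atleast{n_i}{\omega_i}{D_i}\qquad(1\le i\le k),
\]
and let $\mathbf n=(n_1,\dots,n_k)$. We write $u\monus v=\max(0,u-v)$, read
componentwise for vectors, with $u\monus v=0$ if $v$ is infinite.

\begin{definition}[Types, States, Splits]
A \emph{type} is a set $t\subseteq\sub(\K)$ such that
\begin{itemize}
\item $\neg C\in t$ iff $C\notin t$, for all $\neg C\in\sub(\K)$;
\item $C\sqcap D\in t$ iff $C,D\in t$, for all $C\sqcap D\in\sub(\K)$;
\item $C\in t$ implies $D\in t$, for all $C\sqsubseteq D\in\T$.
\end{itemize}
A \emph{state} is a pair $q=(t,\mathbf v)$ of a type and a vector
$\mathbf v\in\mathbb N^k$ of \emph{counters} with $\mathbf v\le\mathbf n$. It is
\emph{settled} if, for every $i$,
\[
\alpha_i\in t\quad\text{iff}\quad v_i=0 .
\]
For $r\subseteq\Rol$ and a type $s$, let $\mathbf e(r,s)\in\{0,1\}^k$ have a $1$
in position $i$ iff $r\models\omega_i$ and $D_i\in s$. A \emph{split} of $q$ is a
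pair of states
\[
q_1=\bigl(t,\ \mathbf v\monus\mathbf e(r,s)\bigr),\qquad
q_2=\bigl(s,\ \mathbf n\monus\mathbf e(r^{-1},t)\bigr),
\]
for some such $r$ and $s$, with $q_1\neq q$.
\end{definition}

The counter $v_i$ tells how many more neighbours it would take to make $\alpha_i$
true. A split describes an element and one new neighbour just after each has
counted the other. The next definition makes this reading precise.

\begin{definition}[Labelled Interpretations, Cores]
A \emph{labelled interpretation} is an interpretation $\I$ with a type $L(x)$ for
each element $x$, such that $x\in A^\I$ iff $A\in L(x)$ for concept names $A$.
Let $r(x,y)=\{R\in\Rol\mid(x,y)\in R^\I\}$. We call $y$ an \emph{$i$-witness} for
$x$ if $r(x,y)\models\omega_i$ and $D_i\in L(y)$. For $Y\subseteq\Delta^\I$, set
\[
q(x,Y)=(L(x),\mathbf v),\quad\text{where }
v_i=n_i\monus\sharp\{y\in Y\mid y\text{ is an $i$-witness for }x\}.
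\]
The \emph{state of $x$} is $q(x)=q(x,\Delta^\I)$.

A \emph{core} is a labelled interpretation in which every element is denoted by
an individual name of $\A$, the role and inequality assertions of $\A$ hold, and
$C\in L(a^\I)$ for every $a:C\in\A$.
\end{definition}

\begin{algorithm}[State Elimination]\label{alg:elim}
Start with the set of all states and apply the following rule for as long as
possible:
\begin{quote}
Delete a state that is not settled and has no split into two states of the
current set.
\end{quote}
The states that remain are said to \emph{survive}. Accept iff there is a core in
which the state of every element survives.
\end{algorithm}

\subsection{Correctness of the Algorithm}

The algorithm terminates because there are finitely many states and, up to
isomorphism, finitely many cores.

\subsubsection*{Completeness}

\begin{lemma}[Completeness]\label{lem:complete}
If $\K$ has a model, then Algorithm~\ref{alg:elim} accepts.
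\end{lemma}

\begin{proof}
Label a model $\I$ by $L(x)=\{C\in\sub(\K)\mid x\in C^\I\}$. By the semantics of
number restrictions, every $q(x)$ is settled. We claim that all members of
\[
X=\{q(x,Y)\mid x\in\Delta^\I,\ Y\subseteq\Delta^\I\}
\]
survive. Suppose that $q(x,Y)$ is not settled. Then it differs from $q(x)$, so
one of its counters, say the $i$th, is larger than in $q(x)$. This counter is
positive, and $x$ has an $i$-witness $y\notin Y$. Taking $r=r(x,y)$ and $s=L(y)$,
we see that
\[
q(x,Y\cup\{y\}),\qquad q(y,\{x\})
\]
is a split of $q(x,Y)$; this includes the case $y=x$. Both states lie in $X$.
Hence no member of $X$ can be the first one to be deleted, which proves the
claim.

Now let $Y$ be the set of named elements. The restriction of $\I$ and $L$ to $Y$
is a core, and in it the state of $x$ is $q(x,Y)\in X$.
\end{proof}

\subsubsection*{Soundness}

Call $x$ and $y$ \emph{neighbours} if $r(x,y)\neq\emptyset$, and measure
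distances in the resulting undirected graph. Since role expressions are safe,
only neighbours of $x$ can be witnesses for $x$. We first check that splits can
be carried out, and then that settled states make labels true.

\begin{lemma}\label{lem:attach}
Let $x$ be an element of a labelled interpretation and $q_1,q_2$ a split of
$q(x)$. One can attach a new element $y$, with $x$ as its only neighbour, so that
the states of $x$ and $y$ become $q_1$ and $q_2$ and no other state changes.
\end{lemma}

\begin{proof}
Let the split be given by $r$ and $s$. Give $y$ the label $s$ and put it into the
concept names in $s$. For each role name $P$, add $(x,y)$ to $P^\I$ if $P\in r$,
and add $(y,x)$ if $P^{-1}\in r$. Then $r(x,y)=r$ and $r(y,x)=r^{-1}$. The only
possible new witnesses are $y$ for $x$ and $x$ for $y$, and these are recorded by
$\mathbf e(r,s)$ and $\mathbf e(r^{-1},L(x))$.
\end{proof}

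\begin{lemma}\label{lem:truth}
Let $x$ be an element of a labelled interpretation $\I$ and $C\in\sub(\K)$. If
all elements at distance less than $\depth(C)$ from $x$ have settled states, then
$x\in C^\I$ iff $C\in L(x)$.
\end{lemma}

\begin{proof}
We use induction on $C$. Concept names and Boolean operators are covered by the
definitions. Let $C=\alpha_i$. The induction hypothesis applies to $D_i$ at every
neighbour of $x$, so the $i$-witnesses for $x$ are exactly the $y\in D_i^\I$ with
$(x,y)\in\omega_i^\I$. Thus $x\in\alpha_i^\I$ iff the $i$th counter of $q(x)$ is
$0$. As $q(x)$ is settled, this holds iff $\alpha_i\in L(x)$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If Algorithm~\ref{alg:elim} accepts, then $\K$ has a model.
\end{lemma}

\begin{proof}
Take a core whose states survive and put its elements into a queue. Repeatedly
remove the first element $x$ and treat it as follows. While $q(x)$ is not
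settled, choose a split of it into surviving states, attach an element by
Lemma~\ref{lem:attach}, and append that element to the queue. Each step preserves
the property that all elements have surviving states, so the required split
always exists. Each step also lowers a counter of $x$, so the treatment of $x$
ends. After that, $x$ receives no further neighbours.

Every element is treated eventually. Hence all states are settled in the union
$\I$ of the labelled interpretations built in this way. By Lemma~\ref{lem:truth},
$C^\I=\{x\mid C\in L(x)\}$ for all $C\in\sub(\K)$. So $\I$ satisfies $\T$ because
labels are types, and it satisfies $\A$ because it extends a core.
\end{proof}

\subsection{Complexity of the Algorithm}

\begin{lemma}\label{lem:exptime}
Satisfiability of \alcqib-knowledge bases is in \exptime.
\end{lemma}

\begin{proof}
There are at most $2^m$ types. The numbers $n_i$ have at most $m$ binary digits
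in total, so there are $\prod_i(n_i+1)\le2^m$ counter vectors. Thus there are at
most $2^{2m}$ states. A split is determined by $r$ and $s$, for which there are
at most $2^{3m}$ choices. Hence elimination takes time $2^{O(m)}$. A core has at
most $m$ elements and can be written down in $O(m^3)$ bits, so all cores can be
inspected in time $2^{O(m^3)}$. The answer is correct by
Lemmas~\ref{lem:complete} and~\ref{lem:sound}.
\end{proof}

If the TBox is empty, labels have to be true only in the core. We can then stop
the construction at distance $m$ and run it depth-first.

\begin{lemma}\label{lem:pspace}
Satisfiability of \alcqib-knowledge bases with empty TBox is in \pspace.
\end{lemma}

\begin{proof}
Guess a core, call $\mathtt{check}(q(x),m)$ for each of its elements $x$, and
accept if no call rejects.
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>$\mathtt{check}(q,d)$:\\
\>\>\texttt{while} $d>0$ and $q$ is not settled \texttt{do}\\
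\>\>\>guess a split $q_1,q_2$ of $q$, and reject if there is none;\\
\>\>\>$\mathtt{check}(q_2,d-1)$;\quad $q:=q_1$\\
\>\>\texttt{od}
\end{tabbing}
Every run ends, since each pass through the loop lowers a counter. Besides the
core, a run stores at most $m+1$ nested calls of $O(m)$ bits each.

If $\K$ has a model, Lemma~\ref{lem:complete} provides a core whose states
survive. Guessing this core, and then only splits into surviving states, gives an
accepting run.

Conversely, follow an accepting run and carry out each guessed split by
Lemma~\ref{lem:attach}, assigning the recursive call to the new element. By that
lemma, whenever a call tests its loop condition, $q$ is the current state of its
element, and this state does not change after the call returns. So in the final
interpretation an element can be unsettled only if its call had $d=0$, that is,
if it lies at distance $m$ from the core. All concepts of $\K$ have depth at most
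$m$. By Lemma~\ref{lem:truth}, the labels of the core elements are true, and so
$\A$ is satisfied.

The lemma follows because non-deterministic polynomial space equals \pspace
(Savitch, 1970).
\end{proof}

\section{Transitive Roles and Role Hierarchies}\label{sec:shiq}

\subsection{Syntax and Semantics}

\begin{definition}[\shiq]
Some role names are declared \emph{transitive}, and their inverses are called
transitive as well. A \emph{role hierarchy} $\R$ is a finite set of inclusions
$R\sqsubseteq S$ between roles. Let $\sss$ be the least preorder with $R\sss S$
and $R^{-1}\sss S^{-1}$ for all $R\sqsubseteq S\in\R$. A role $R$ is
\emph{simple} if there is no transitive $T\sss R$.

A \emph{\shiq-knowledge base} is a knowledge base $\K$ together with a role
hierarchy $\R$, such that every role expression is a single role and non-simple
roles occur in concepts only in the form $\exists R.C$. (This includes
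$\forall R.C$.) Its \emph{models} are the models $\I$ of $\K$ in which $T^\I$ is
transitive for all transitive $T$ and $R^\I\subseteq S^\I$ for all
$R\sqsubseteq S\in\R$.
\end{definition}

\subsection{The Complexity of Reasoning with \shiq}

We replace the conditions on roles by axioms. Tobies (2001) does this for
transitivity and points to a similar idea of de Nivelle. The version below, which
leaves the concepts unchanged and uses role negation for the hierarchy, is close
to that of Rudolph et al.\ (2012).

Let $\Rol$ now consist of the role names in $\K$ or $\R$ and their inverses. Let
$\K'$ be the \alcqib-knowledge base obtained from $\K$ by adding the axioms
\begin{align}
\exists(R\sqcap\neg S).\top&\sqsubseteq\bot
  &&\text{for }R\sqsubseteq S\in\R,\tag{H}\\
\exists T.\exists T.D&\sqsubseteq\exists T.D
  &&\text{for transitive }T\in\Rol\text{ and }D\in\sub(\K).\tag{T}
\end{align}
The expression $R\sqcap\neg S$ is safe, and $\K'$ is computable in polynomial
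time. Models of $\K'$ are not required to interpret any role transitively.

\begin{lemma}\label{lem:shiq}
The \shiq-knowledge base $(\K,\R)$ has a model iff $\K'$ has one.
\end{lemma}

\begin{proof}
A model of $(\K,\R)$ satisfies (H) and (T). Conversely, let $\I$ be a model of
$\K'$. By (H), $R\sss S$ implies $R^\I\subseteq S^\I$. Let $\J$ agree with $\I$
except that, for $R\in\Rol$,
\[
R^\J=R^\I\cup\bigcup\{(T^\I)^+\mid T\sss R,\ T\text{ transitive}\},
\]
where $^+$ denotes transitive closure. This definition commutes with taking
inverses, and $R\sss S$ implies $R^\J\subseteq S^\J$. For transitive $R$ we get
$R^\J=(R^\I)^+$, and for simple $R$ we get $R^\J=R^\I$. Role and inequality
assertions still hold. It remains to show that $C^\J=C^\I$ for all
$C\in\sub(\K)$.

We use induction on $C$. The only case involving a changed role is
$C=\exists R.D$. Here $D^\J=D^\I$ and $R^\I\subseteq R^\J$ give
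$C^\I\subseteq C^\J$. For the converse, let $(x,y)\in R^\J$ with $y\in D^\I$. If
$(x,y)\in R^\I$, then $x\in C^\I$. Otherwise, a non-empty $T^\I$-path leads from
$x$ to $y$ for some transitive $T\sss R$. Its last element before $y$ belongs to
$(\exists T.D)^\I$, and (T) carries this membership back along the path. Hence
$x\in(\exists T.D)^\I\subseteq C^\I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Part 2 follows from Lemma~\ref{lem:pspace} and Fact~\ref{fact:hard}(2). The upper
bounds of part 1 follow from Lemmas~\ref{lem:exptime} and~\ref{lem:shiq}.

For the lower bounds we use Fact~\ref{fact:hard}(1). An \alc-concept $C$ holds
everywhere in some interpretation iff $\top$ is satisfiable w.r.t.\
$\{\top\sqsubseteq C\}$. In \shiq, the usual internalisation (Schild, 1991)
removes this TBox. Take a fresh transitive role name $U$ and
$\R=\{P\sqsubseteq U\mid P\text{ occurs in }C\}$. If $C^\I=\Delta^\I$, then
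setting $U^\I=\Delta^\I\times\Delta^\I$ shows that $C\sqcap\forall U.C$ is
satisfiable w.r.t.\ $\R$. Conversely, if $x$ is an instance of this concept in a
model of $\R$, then $C$ holds at all elements reachable from $x$ along the role
names of $C$. Restricting the domain to these elements removes none of their
successors for those roles, so $C$ then holds everywhere.

Finally, a concept $E$ is unsatisfiable w.r.t.\ $\T$ iff it is subsumed by
$\bot$, iff $(\T,\{a:E\})$ has no model, iff $a$ is an instance of $\bot$ w.r.t.\
that knowledge base. As \exptime is closed under complement, hardness passes to
the other three problems.
\end{proof}

\section{Summary}

With binary coding, a full neighbourhood can be exponentially large, but the
state $q(x,Y)$ always fits into $O(m)$ bits. The states that arise in a model,
for all choices of $Y$, protect each other from elimination, and surviving states
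can be assembled into a model one element at a time. Listing all states gives the
\exptime bound, and keeping a stack of them gives the \pspace bound. The named
elements enter only through their states, so both bounds hold in the presence of
ABoxes.

\section*{References}

\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bednarczyk, B., \& Fiuk, O. (2022). Presburger B\"uchi tree automata with
applications to logics with expressive counting. In \emph{Proc.\ WoLLIC 2022},
295--308.

Hollunder, B. (1996). Consistency checking reduced to satisfiability of concepts
in terminological systems. \emph{Annals of Mathematics and Artificial
Intelligence}, 18, 133--157.

Kazakov, Y. (2004). A polynomial translation from the two-variable guarded
fragment with number restrictions to the guarded fragment. In \emph{Proc.\ JELIA
2004}, LNCS 3229, 372--384.

Ladner, R. E. (1977). The computational complexity of provability in systems of
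modal propositional logic. \emph{SIAM Journal on Computing}, 6(3), 467--480.

Lu, C.-H., \& Tan, T. (2024). On two-variable guarded fragment logic with
expressive local Presburger constraints. \emph{Logical Methods in Computer
Science}, 20(3:16). arXiv:2206.13731.

Nguyen, L. A. (2012). ExpTime tableaux for the description logic SHIQ based on
global state caching and integer linear feasibility checking. arXiv:1205.5838.

Pratt, V. R. (1979). Models of program logics. In \emph{Proc.\ FOCS 1979},
115--122.

Pratt-Hartmann, I. (2007). Complexity of the guarded two-variable fragment with
counting quantifiers. \emph{Journal of Logic and Computation}, 17(1), 133--155.
arXiv:cs/0601112.

Rudolph, S., Kr\"otzsch, M., \& Hitzler, P. (2012). Type-elimination-based
reasoning for the description logic $\mathcal{SHIQ}b_s$ using decision diagrams
and disjunctive Datalog. \emph{Logical Methods in Computer Science}, 8(1:12).
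arXiv:1202.0914.

Savitch, W. J. (1970). Relationships between nondeterministic and deterministic
tape complexities. \emph{Journal of Computer and System Sciences}, 4(2),
177--192.

Schild, K. (1991). A correspondence theory for terminological logics: Preliminary
report. In \emph{Proc.\ IJCAI 1991}, 466--471.

Schmidt-Schau\ss, M., \& Smolka, G. (1991). Attributive concept descriptions with
complements. \emph{Artificial Intelligence}, 48(1), 1--26.

Spaan, E. (1993). \emph{Complexity of Modal Logics}. PhD thesis, University of
Amsterdam.

Tobies, S. (2001). \emph{Complexity Results and Practical Algorithms for Logics
in Knowledge Representation}. PhD thesis, RWTH Aachen. arXiv:cs/0106031.

\endgroup

\end{document}
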